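\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The biharmonic map heat flow in higher dimensions]{The biharmonic map heat flow in higher dimensions: eventual regularity, blow-up and failure of partial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat flow of extrinsic biharmonic maps, whose time slices solve the inhomogeneous Lamm-Rivi\`ere system. For every $m\ge5$ and every closed target, each $W^{2,2}$ map on $\R^m$ of energy $E$ has a global weak evolution which is smooth after time $CE^{4/(m-4)}$. Hence all homotopically nontrivial smooth data blow up in finite time. The local counterpart of this result is false. For every $m\ge4$ we construct a strong limit of smooth $\Sp^4$-valued solutions with bounded energy whose singular set has positive space-time measure.
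\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\subset\R^n$ be a smooth closed submanifold, and let $P(y)$ be the orthogonal projection onto $T_yN$. Extrinsic biharmonic maps from a domain $\Omega\subset\R^m$ to $N$ are the critical points of
$$E(u)=\frac12\int_\Omega|\Delta u|^2\,dx.$$
The gradient flow of $E$ is the \emph{biharmonic map heat flow}
\begin{equation}\label{flow}
\partial_tu+P(u)\Delta^2u=0.
\end{equation}
An $N$-valued map with $\nabla^2u\in L^\infty_tL^2_x$ and $\partial_tu\in L^2_{t,x}$ is a \emph{weak solution} if
$$\iint\partial_tu\cdot\varphi+\Delta u\cdot\Delta(P(u)\varphi)=0\qquad\text{for all test functions }\varphi.$$

The elliptic theory is well developed. Chang-Wang-Yang \cite{CWY} and Wang \cite{W04} proved that stationary biharmonic maps are smooth outside a closed set of zero $(m-4)$-dimensional measure. Lamm-Rivi\`ere \cite{LR} and Struwe \cite{S08} placed the equation in a class of systems
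$$\Delta^2u=\Delta(V\cdot\nabla u)+\divv(w\nabla u)+W\cdot\nabla u+f$$
with an antisymmetric structure. In the presence of a drift $f$, an $L^p$ theory was developed in \cite{GXZ,GWX}, and Guo, Qi, Sun and Wang \cite{GQSW} proved an angular energy identity for $m=4$ and $f\in L\log L$. The principal example of a drift is $f=-\partial_tu$. This leads to the question of what can be said about \eqref{flow} above the critical dimension four.

For the harmonic map heat flow, the corresponding question is answered by Struwe's parabolic monotonicity formula \cite{S88}, which has three basic consequences.
\begin{itemize}
\item[(a)] On $\R^m$, $m\ge3$, there are global weak solutions which are smooth after a time determined by the energy \cite{S88,CS}.
\item[(b)] Homotopically nontrivial data of small energy blow up in finite time \cite{CD}.
\item[(c)] A smooth solution with small scaled energy in a cylinder satisfies interior estimates. Therefore limits of smooth solutions with bounded energy are smooth outside a closed set of parabolic codimension two \cite{S88,LW}.
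\end{itemize}

Much less is known about \eqref{flow}. For $m=4$, Lamm \cite{La} treated small energies, and Gastel \cite{Ga} and Wang \cite{W07} found global weak solutions with finitely many singular times. Liu and Yin \cite{LY} showed that singularities occur for certain targets; the case of spheres is raised in \cite{Co}. For $5\le m\le8$, Moser \cite{M09} constructed global weak solutions by time discretization. Regularity for $m\ge5$ has been obtained under scale invariant hypotheses, such as smallness in BMO \cite{W12}, or Morrey and Serrin conditions \cite{HHW}. These do not follow from the energy inequality. An entropy type quantity for \eqref{flow} is studied in \cite{MN}, but to our knowledge none of (a), (b), (c) has been decided for $m\ge5$.

We prove here that (a) and (b) hold for \eqref{flow} on $\R^m$ in all dimensions $m\ge5$, and that (c) is false. Fix $p\in N$, write $H^j=W^{j,2}(\R^m,\R^n)$ and $H^\infty=\bigcap_jH^j$, and set
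$$\cH=\{u\in p+H^2:\ u(x)\in N\text{ a.e.}\},\qquad \cS=\cH\cap(p+H^\infty).$$
A \emph{classical solution} on a time interval $I$ is an $N$-valued solution $v$ with $v-p\in C^\infty(I,H^\infty)$.

\begin{theorem}\label{thmA}
Let $m\ge5$. There are constants $C_*,C_0,C_1,\dots$, depending only on $m$ and $N$, such that every nonconstant $u_0\in\cH$ is the initial value of a weak solution $u$ of \eqref{flow} on $\R^m\times[0,\infty)$ with the following properties.

{\upshape(i)} $E(u(t))+\int_0^t\int_{\R^m}|\partial_tu|^2\le E(u_0)$ for all $t\ge0$.

{\upshape(ii)} $u$ is smooth for $t\ge T_*:=C_*E(u_0)^{4/(m-4)}$, and for these $t$ and all $j\ge0$,
\begin{equation}\label{decay}
\|\nabla^j(u(t)-p)\|_{L^\infty(\R^m)}\le C_j\,E(u_0)^{1/2}\,t^{-\frac{m-4}8-\frac j4}.
\end{equation}

{\upshape(iii)} $u$ agrees with any classical solution with initial value $u_0$, as long as the latter exists.
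\end{theorem}

No smallness is assumed, and \eqref{decay} is the estimate satisfied by the linear equation. Since $T_*\le1$ for small energies, the theorem is also an $\varepsilon$-regularity theorem whose only hypothesis is smallness of the supercritical quantity $E(u_0)$.

\begin{corollary}\label{corB}
Let $m\ge5$. If $u_0\in\cS$ is not null-homotopic as a map from $\R^m\cup\{\infty\}=\Sp^m$ to $N$, then no classical solution with initial value $u_0$ exists beyond time $T_*$. In particular, for $N=\Sp^m$ every $u_0\in\cS$ of nonzero degree blows up in finite time.
\end{corollary}

The second theorem shows that there is no interior version of this theory.

\begin{theorem}\label{thmC}
Let $m\ge4$, $N=\Sp^4\subset\R^5$ and $\varepsilon>0$, and let $K\subset\R$ be a nonempty compact nowhere dense set. There are smooth solutions $u_k$ and a weak solution $u$ of \eqref{flow} on $B_1\times\R$ such that

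{\upshape(i)} for all $k$,
$$\sup_t\int_{B_1}|\nabla^2u_k|^2+|\nabla u_k|^4\le C(m),\qquad\int_\R\int_{B_1}|\partial_tu_k|^2+|\nabla^2u_k|^2+|\nabla u_k|^4\le\varepsilon;$$

{\upshape(ii)} $u_k\to u$ pointwise, and $(\partial_tu_k,\nabla^2u_k)\to(\partial_tu,\nabla^2u)$ strongly in $L^2(B_1\times\R)$;

{\upshape(iii)} $u$ is smooth outside $B_1\times K$, and is essentially discontinuous at every point of $B_1\times K$.
\end{theorem}

A set $K\subset[0,1]$ as above can have measure arbitrarily close to one. Thus both assertions in (c) fail, and no monotonicity formula can imply them. For $K=\{0\}$ the construction gives a solution which is smooth for $t<0$, has bounded energy, and blows up at every point of $B_1$ at time zero. This answers negatively the interior form of the question whether a four-dimensional flow has only finitely many singular points; see \cite{HLLW}.

The solutions in Theorem \ref{thmC} are local, and they exchange energy with the exterior through the lateral boundary. We do not decide whether the solution in Theorem \ref{thmA} is partially regular before time $T_*$, nor the finiteness question on closed four-manifolds.

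The main steps of the proofs are the following.
\begin{itemize}
\item On a time slice, the energy carried by the set where the derivatives are large is bounded by a power \emph{greater than one} of the $L^2$ norm squared of the large part of the drift. Moser \cite{M09} and Ding-Wang \cite{DW} used elliptic monotonicity on time slices in dimensions where an $L^2$ drift is at worst critical. A stopping time argument, combined with Hedberg's inequality \cite{He} (compare \cite{M15}), removes this restriction.
\item A relative energy inequality in the spirit of Dafermos \cite{Da} bounds the drift linearly by the squared distance to a smooth solution. We alternate the two estimates as in De Giorgi's iteration, changing the smooth solution at every step. This replaces parabolic monotonicity.
\item A four-dimensional bubble of size $\lambda$ has energy of order one, but moving it at a fixed speed dissipates only $O(\lambda^2|\log\lambda|)$. We construct exact travelling bubbles of arbitrary speed, and switch them on and off by solving the equation sideways in a Gevrey class, a device known in control theory \cite{GL}.
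\end{itemize}

Section \ref{s2} collects notation and auxiliary estimates, and Section \ref{s3} contains the estimate on time slices. Theorem \ref{thmA} and Corollary \ref{corB} are proved in Section \ref{s4}. Section \ref{s5}, which is independent of Sections \ref{s3} and \ref{s4}, proves Theorem \ref{thmC}.

\section{Preliminaries and auxiliary results}\label{s2}

In Sections \ref{s2}--\ref{s4} we assume $m\ge5$, and constants depend only on $m$ and $N$ unless stated otherwise.

\subsection{Function spaces}
We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(\R^m)$, and $\kappa B$ for the concentric dilate of a ball $B$. We set
$$h=h_u=|\nabla^2u|^2+|\nabla u|^4.$$
Both $P$ and the nearest point projection $\Pi$ are extended from a neighbourhood of $N$ to smooth compactly supported maps on $\R^n$. Integration by parts gives
\begin{equation}\label{GN}
\int_{B_\rho}|\nabla u|^4\le C\|u\|_{L^\infty}^2\int_{B_{2\rho}}|\nabla^2u|^2+\rho^{-2}|\nabla u|^2,
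\end{equation}
and $\|\nabla w\|_{L^4}^2\le C\|w\|_{L^\infty}\|\nabla^2w\|$ on $\R^m$. By the chain rule, for $u\in\cH$ and $y\in p+H^\infty$,
\begin{equation}\label{comp}
\|P(u)-P(y)\|_{H^2}+\|u-\Pi(y)\|_{H^2}\le C\|u-y\|_{H^2},
\end{equation}
where $C$ also depends on a bound for $\|y\|_{C^2}$.

Put $\ell=m+10$ and $[y]=\|\nabla^2y\|_{H^\ell}$. Since $m>4$, the Fourier transform and the usual product and composition inequalities give, for $y,y'\in p+H^\infty$,
\begin{equation}\label{alg}
\|y-p\|_{C^8}\le C[y],\qquad[\Pi(y)-\Pi(y')]\le C[y-y']\quad\text{if }[y],[y']\le1.
\end{equation}
In particular $\Pi(y)\in\cS$ when $[y]$ is small.

Let $G$ be the fundamental solution of $\Delta^2$ multiplied by a cutoff function which is supported in $B_1$ and equals one near $0$. Then $|\nabla^jG|\le C|x|^{4-m-j}$, and $\Delta^2G$ is the Dirac mass minus a function $\Theta\in C_c^\infty(B_1)$ of integral one. With $G_s=s^{4-m}G(\cdot/s)$ and $\Theta_s=s^{-m}\Theta(\cdot/s)$,
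\begin{equation}\label{par}
w=\Theta_s*w+G_s*\Delta^2w,\qquad\|\nabla^jG_s\|_{L^1}\le Cs\quad(j\le3,\ 0<s\le1).
\end{equation}

\subsection{Auxiliary regularity results}
Let $u\in W^{2,2}_{\rm loc}(\Omega,N)$ and $f\in L^2(\Omega,\R^n)$. We consider the equation
\begin{equation}\label{EL}
\int\Delta u\cdot\Delta(P(u)\varphi)=\int f\cdot P(u)\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega,\R^n).
\end{equation}
The pair $(u,f)$ is called \emph{admissible} if \eqref{EL} holds, $f$ is bounded, and for all $X\in C_c^\infty(\Omega,\R^m)$,
\begin{equation}\label{stat}
\int2\Delta u\cdot\partial_{ij}u\,\partial_iX^j+\Delta u\cdot\partial_ju\,\Delta X^j-\tfrac12|\Delta u|^2\divv X=\int f\cdot(X\cdot\nabla u).
\end{equation}
No estimate below depends on $\|f\|_{L^\infty}$. For any smooth $\R^n$-valued $u$, the left side of \eqref{stat} equals $\int\Delta^2u\cdot(X\cdot\nabla u)$.

Since $(I-P(u))\Delta u=\partial_j(P(u))\partial_ju$, equation \eqref{EL} is equivalent to
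\begin{equation}\label{div}
\Delta^2u=\Lambda[u]+P(u)f,\qquad\Lambda[u]=\divv\cA[u]+\cB[u],
\end{equation}
where
$$\cA_i[u]=\partial_i\big(\partial_j(P(u))\partial_ju\big)+2\partial_i(P(u))\Delta u,\qquad\cB[u]=-\Delta(P(u))\Delta u.$$
These are smooth functions of $(u,\nabla u,\nabla^2u)$ with $|\cA[u]|\le Ch^{3/4}$ and $|\cB[u]|\le Ch$. For smooth $v$ we have $\Lambda[v]=(I-P(v))\Delta^2v$, and \eqref{flow} reads $\partial_tv+\Delta^2v=\Lambda[v]$.

The next statement is a special case of \cite[Corollary 1.5]{GWX}, combined with the Sobolev embedding. We use it only qualitatively.

\begin{theorem}\label{eps}
There is $\varepsilon_*>0$ with the following property. Suppose that \eqref{EL} holds in a ball $B$ with $f$ bounded, and that $\rho^{4-m}\int_{B\cap B_\rho(x)}h\le\varepsilon_*$ for all $x\in B$ and $\rho>0$. Then $u\in C^2(B)$.
\end{theorem}

We need a form of the monotonicity formula of \cite{CWY,An} with a drift; compare \cite{M09}.

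\begin{lemma}\label{mono}
If $(u,f)$ is admissible in $B_8$, then for $x\in\overline B_3$ and $0<\rho\le1$,
$$\rho^{4-m}\int_{B_\rho(x)}h\le C\int_{B_8}\big(|\nabla^2u|^2+|\nabla u|^2\big)+C\int_{B_8}(\rho+|y-x|)^{8-m}|f(y)|^2\,dy.$$
\end{lemma}

\begin{proof}
By \eqref{GN} we may assume $\rho\le1/100$. Let $x'\in B_{4\rho}(x)\setminus B_{3\rho}(x)$ be a Lebesgue point of $|\nabla^2u|^2+|\nabla u|^2$. Write $y=x'+e^s\theta$ and $a=m-4$, and denote $s$-derivatives of $u$ by $u',u''$. In these coordinates
$$e^{4s}\Delta^2=\partial_s^4+2a\partial_s^3+(a^2-2a-4)\partial_s^2-2a(a+2)\partial_s+2\Delta_\theta(\partial_s^2+a\partial_s)+\Delta_\theta^2-2a\Delta_\theta.$$
Hence for smooth $u$, with all integrals taken over $\Sp^{m-1}$,
$$\int e^{4s}\Delta^2u\cdot u'=(\mathsf A+\mathsf B'+\mathsf Z)'-2a\mathsf D,$$
where
\begin{gather*}
\mathsf A=\int\tfrac12|\Delta_\theta u|^2+a|\nabla_\theta u|^2,\qquad\mathsf D=\int|u''|^2+|\nabla_\theta u'|^2+(a+2)|u'|^2,\qquad\mathsf B=\int u''\cdot u',\\
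\mathsf Z=\int-\tfrac32|u''|^2+2a\,u''\cdot u'+\tfrac12(a^2-2a-4)|u'|^2-|\nabla_\theta u'|^2.
\end{gather*}
Note that $|\mathsf B|+|\mathsf Z|\le C\mathsf D$. By Bochner's formula on the sphere, $\mathsf A+\mathsf D$ is comparable to $\int e^{4s}|\nabla^2u|^2+e^{2s}|\nabla u|^2$.

Take $X=\psi(s)e^{-as}(y-x')$ with $0\le\psi\in C_c^\infty(-\infty,1)$. The left side of \eqref{stat} then equals $\int(\psi''\mathsf B-\psi'\mathsf Z-\psi'\mathsf A-2a\psi\mathsf D)\,ds$ for smooth $u$, and by density for all $u\in W^{2,2}$. Young's inequality gives
$$\int(\psi'\mathsf A+a\psi\mathsf D)\,ds\le C\int(|\psi'|+|\psi''|)\mathsf D\,ds+C\int\psi\,|y-x'|^{8-m}|f|^2\,dy.$$
By the choice of $x'$, $\int_{s-1}^s(\mathsf A+\mathsf D)$ decays exponentially as $s\to-\infty$. So we may use $\psi=\zeta\psi_0$, where $\psi_0=(1+(\rho e^{-s})^\kappa)^{-1}$ and $\zeta$ is a cutoff equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$.

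We have $0<\psi_0'\le\kappa\psi_0$ and $|\psi_0''|\le\kappa\psi_0$. For a small fixed $\kappa$, the first term on the right is therefore absorbed on $\{s\le-1\}$. On $\{\rho\le e^s\le6\rho\}$ both $\psi$ and $\psi'$ are bounded below, and this annulus contains $B_{2\rho}(x)$. Thus
$$\int_{B_{2\rho}(x)}\rho^{4-m}|\nabla^2u|^2+\rho^{2-m}|\nabla u|^2\le C\int_{B_8}\big(|\nabla^2u|^2+|\nabla u|^2\big)+C\int_{B_8}|y-x'|^{8-m}|f|^2\,dy.$$
Average over $x'$ and use \eqref{GN}.
\end{proof}

\begin{lemma}\label{small}
If $\sigma>0$ is small enough, every $v_0\in\cS$ with $[v_0]\le\sigma$ is the initial value of a classical solution $v$ on $[0,\infty)$. Along it $[v(t)]$ and $E(v(t))$ are nonincreasing, and
$$\|\nabla^j(v(t)-p)\|_{L^\infty}\le C_jE(v_0)^{1/2}\qquad\text{for }t\ge\tfrac14,\ j\ge0.$$
\end{lemma}

\begin{proof}
Write $N$ near $p$ as a graph over $T_pN$. Both terms in \eqref{flow} are tangent to $N$, so \eqref{flow} is equivalent to the $T_pN$-component of $\partial_tv+\Delta^2v=\Lambda[v]$. This is a semilinear parabolic system. It has a local solution in $H^\infty$, which persists as long as $[v]$ stays small.

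For $2\le j\le\ell+2$, $\nabla^{j-2}\Lambda[v]$ is a sum of products of at least two derivatives of $v$, of total order $j+2$, with bounded coefficients. The Gagliardo-Nirenberg inequalities give
$$\tfrac12\tfrac d{dt}\|\nabla^jv\|^2+\|\nabla^{j+2}v\|^2\le C\|v-p\|_{L^\infty}\|\nabla^{j+2}v\|^2.$$
With \eqref{alg}, this proves monotonicity and global existence. By Schauder estimates, all derivatives of $v$ are uniformly bounded for $t\ge1/8$. There $v-p$ solves a linear system with principal part $\partial_t+\Delta^2$ and uniformly smooth coefficients. Interior estimates and the inequality $\|v-p\|_{L^{2m/(m-4)}}\le C\|\Delta v\|$ give the last assertion.
\end{proof}

\section{Estimate of the concentrated energy}\label{s3}

The following estimate is the basis of Theorem \ref{thmA}. Its essential feature is that $q>1$.

\begin{proposition}\label{key}
Let $q=1+\frac1{4m}$. There are $\eta,\delta_*\in(0,1)$ and $C$ with the following property. If $(u,f)$ is admissible in $B_8$ and
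$$\int_{B_8}|\nabla^2u|^2+|\nabla u|^2\le\eta,\qquad\delta:=\int_{B_8}\big(|f|-\sqrt\eta\,\big)_+^2\le\delta_*,$$
then
$$\int_{B_1\cap\{h>1\}}h\le C\delta^q.$$
\end{proposition}

\begin{proof}
Let $g=(|f|-\sqrt\eta)_+\mathbf 1_{B_8}$, $d=m-\frac92$ and $\delta_*=10^{-d}\eta$. Until $\eta$ is fixed in Step 4, constants do not depend on it.

\smallskip\noindent\textbf{Step 1: Stopping radii.}
For $x\in\overline B_3$ let $r(x)$ be the largest $\rho\in(0,1]$ with $\int_{B_\rho(x)}g^2\ge\eta\rho^d$, and let $r(x)=0$ if there is none. Then $r\le1/10$. Since $g$ is bounded, the nonzero values of $r$ are bounded away from zero. Apply Lemma \ref{mono} and sum over dyadic annuli, using $8-m+d>0$. This gives
\begin{equation}\label{morrey}
\int_{B_\rho(x)}h\le C\eta\rho^{m-4}\qquad\text{for }x\in\overline B_3,\ r(x)\le\rho\le1.
\end{equation}
By Vitali's lemma there are finitely many disjoint balls $D_i=B_{r_i}(x_i)$, with $r_i=r(x_i)>0$, such that $\{r>0\}\subset\bigcup5D_i$. We have $\sum r_i^d\le\delta/\eta$. Put $b=\sum r_i^{-4}\mathbf 1_{D_i}$. Since $m-4q\ge dq$,
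\begin{equation}\label{balls}
\int_{9D_i}h\le Cr_i^{m-4},\qquad\sum r_i^{m-4}+\|b\|_{L^q}^q\le C\sum r_i^{m-4q}\le C(\delta/\eta)^q.
\end{equation}
Define
$$\vartheta(x)=\min\Big\{1,\ (2-|x|)_+,\ \min_i\frac{\dist(x,6D_i)}{r_i}\Big\},\qquad H=\vartheta^mh.$$
The support of $\vartheta$ is a compact subset of $B_3\setminus\bigcup\overline{5D_i}$, and $r=0$ on this open set. For small $\eta$, \eqref{morrey} and Theorem \ref{eps} show that $H$ is bounded.

\smallskip\noindent\textbf{Step 2: A pointwise inequality.}
Let $\vartheta(x)>0$, and write
$$M_1h(x)=\sup_{\rho\le1}\rho^{-m}\int_{B_\rho(x)}h,\qquad I_jF(x)=\int_{B_1(x)}|x-y|^{j-m}F(y)\,dy.$$
For $0<\alpha\le1$ and $0<j<4\alpha$, \eqref{morrey} gives Hedberg's inequality
$$I_j(h^\alpha)(x)\le C\sum_{\rho=1,\frac12,\frac14,\dots}\rho^j\min\{M_1h(x),\eta\rho^{-4}\}^\alpha\le C\eta^{j/4}(M_1h(x))^{\alpha-j/4}.$$
By \eqref{par} with $s=1$ and by \eqref{div}, for almost every such $x$,
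$$|\nabla^2u|\le C\big(\sqrt\eta+I_1(h^{3/4})+I_2h+I_2g\big),\qquad|\nabla u|\le C\big(\sqrt\eta+I_1(h^{1/2})\big).$$
For the second bound we used $\nabla u=\Theta*\nabla u+\nabla\Delta G*\Delta u$. Therefore
\begin{equation}\label{point}
h\le C\eta^{1/2}(M_1h+1)+C(I_2g)^2\qquad\text{a.e. on }\{\vartheta>0\}.
\end{equation}

\smallskip\noindent\textbf{Step 3: The weight.}
Let $M$ be the Hardy-Littlewood maximal operator. We claim that
\begin{equation}\label{weight}
\vartheta^mM_1h\le C(MH+Mb+1).
\end{equation}
Fix $x$ with $\vartheta(x)>0$ and $\rho\le1$, and let $J=\vartheta(x)^m\rho^{-m}\int_{B_\rho(x)}h$. There are three cases.

If $\rho\ge\vartheta(x)/2$, then $J\le C\int_{B_3}h\le C$.

If some $7D_i$ meets $B_\rho(x)$ and $\vartheta(x)r_i/2\le\rho\le r_i$, then $B_\rho(x)\subset9D_i$. By \eqref{balls}, $J\le Cr_i^{-4}\le CMb(x)$.

Suppose neither case occurs. Consider the balls $7D_i$ which meet $B_\rho(x)$ and have $r_i<\rho$. They satisfy $D_i\subset B_{9\rho}(x)$, so by \eqref{balls} they contribute at most $CMb(x)$ to $J$. Let $y\in B_\rho(x)$ lie in none of them. If $y\in7D_i$ for some $i$, then $r_i\ge\rho$. Hence $\rho<\vartheta(x)r_i/2$, and $\dist(y,6D_i)/r_i\ge\vartheta(x)/2$. If $y\notin7D_i$, this quotient is at least $1$. Also $2-|y|\ge\vartheta(x)/2$. Thus $\vartheta(y)\ge\vartheta(x)/2$, and these points contribute at most $CMH(x)$. This proves \eqref{weight}.

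\smallskip\noindent\textbf{Step 4: Conclusion.}
Let $H_1=(H-\frac12)_+$, so that $MH\le MH_1+\frac12$. For small $\eta$, \eqref{point} and \eqref{weight} imply
$$H_1\le C\eta^{1/2}(MH_1+Mb)+C(I_2g)^2\qquad\text{a.e. in }\R^m.$$
We have $H_1\in L^q$ by Step 1, and $M$ is bounded on $L^q$. Moreover $\|I_2g\|_{L^{2q}}\le C\|g\|$, because $2<2q<2m/(m-4)$. Fix $\eta$ so small that the term $MH_1$ is absorbed. By \eqref{balls}, $\|H_1\|_{L^q}\le C\delta$.

On $B_1\setminus\bigcup7D_i$ we have $\vartheta=1$, so $h\le(2H_1)^q$ wherever $h>1$. The balls $7D_i$ carry energy at most $C\delta^q$ by \eqref{balls}. The proposition follows.
\end{proof}

We fix $\sigma$ so small that Lemma \ref{small} applies and that, by \eqref{alg}, every $v\in\cS$ with $[v]\le\sigma$ satisfies
$$\int_{B_8(x)}|\nabla^2v|^2+|\nabla v|^2\le\frac\eta4\quad\text{for all }x,\qquad|\Delta^2v|\le\sqrt\eta.$$
We also require that $2\sigma\le1$ and that $\Pi(y)\in\cS$ whenever $[y]\le2\sigma$. The first consequence of Proposition \ref{key} is that closeness to a smooth map improves itself.

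\begin{proposition}\label{improve}
Let $\gamma=1/(4\ell)$. Suppose that $u\in\cH$, that $(u,f)$ is admissible in $\R^m$, and that $v\in\cS$ satisfies $[v]\le\sigma$ and
$$\|u-v\|_{H^2}^2+\|f-P(v)\Delta^2v\|^2\le\delta.$$
If $\delta>0$ is sufficiently small, there is $v'\in\cS$ with
$$[v'-v]\le\delta^{1/4},\qquad\|u-v'\|_{H^2}^2\le C\delta^{1+\gamma}.$$
\end{proposition}

\begin{proof}
Let $w=u-v$, $f_v=P(v)\Delta^2v$ and $\Omega=\{h_u>1\}$. Since $(|f|-\sqrt\eta)_+\le|f-f_v|$, Proposition \ref{key} applies on every ball $B_8(x)$. Summing over a lattice of centres gives $\int_\Omega h_u\le C\delta^q$. By \eqref{div},
$$\Delta^2w=\divv(\cA[u]-\cA[v])+(\cB[u]-\cB[v])+(P(u)f-P(v)f_v).$$
Each of the three brackets is bounded by
$$C\big(|w|+|\nabla w|+|\nabla^2w|+|f-f_v|\big)+Ch_u\mathbf 1_\Omega.$$

Let $s=\delta^{1/(8\ell)}$, $z=w-\Theta_s*w$ and $Z=|z|+|\nabla z|+|\nabla^2z|$. By \eqref{par}, $Z\le Z_1+Z_2$ for nonnegative functions with $\|Z_1\|\le Cs\delta^{1/2}$ and $\|Z_2\|_{L^1}\le C\delta^q$. Moreover
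$$[\Theta_s*w]\le Cs^{-\ell}\delta^{1/2}=C\delta^{3/8}.$$
So $y=v+\Theta_s*w=u-z$ is bounded in $C^2$, and $Z\le C(1+h_u^{1/2})$. Hence $Z^2\le Ch_u$ on $\Omega$, while $Z^2\le4Z_1^2+2ZZ_2\le4Z_1^2+CZ_2$ outside $\Omega$. It follows that
$$\|u-y\|_{H^2}^2\le C(s^2\delta+\delta^q)\le C\delta^{1+\gamma}.$$
By \eqref{comp} and \eqref{alg}, $v'=\Pi(y)$ has the required properties.
\end{proof}

The second consequence allows us to pass to the limit in the equation.

\begin{proposition}\label{closed}
Let $(u_k,f_k)$ be admissible in $\R^m$, with $u_k\in\cH$. If $u_k-p\rightharpoonup u-p$ in $H^2$ and $f_k\rightharpoonup f$ in $L^2$, then $(u,f)$ satisfies \eqref{EL}.
\end{proposition}

\begin{proof}
Write $h_k=h_{u_k}$. By \eqref{par} and \eqref{div}, $\nabla^2u_k$ is a sum of convolutions of fixed compactly supported $L^1$ kernels with sequences bounded in $L^1_{\rm loc}$. So it is precompact in $L^1_{\rm loc}$. After passing to a subsequence, $u_k,\nabla u_k,\nabla^2u_k$ converge almost everywhere, $\cA[u_k]\rightharpoonup\cA[u]$ in $L^{4/3}$, and in the sense of measures
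$$\cB[u_k]\,dx\rightharpoonup\cB[u]\,dx+\xi,\qquad(h_k+|f_k|^2)\,dx\rightharpoonup\mu.$$
Thus
\begin{equation}\label{xi}
\xi=\Delta^2u-\divv\cA[u]-\cB[u]-P(u)f,
\end{equation}
and we must show that $\xi=0$. By dominated convergence on $\{h_k\le L\}$, every open ball $B$ satisfies
$$|\xi|(B)\le C\lim_{L\to\infty}\limsup_k\int_{B\cap\{h_k>L\}}h_k.$$

The Borel set $\Sigma=\{x:\limsup_{\rho\to0}\rho^{4-m}\mu(B_\rho(x))>0\}$ has $\sigma$-finite $(m-4)$-dimensional Hausdorff measure. Let $x\notin\Sigma$. For small $\rho$ and large $k$, Proposition \ref{key} applies to $u_k(x+\rho\,\cdot)$, whose drift is $\rho^4f_k(x+\rho\,\cdot)$. Using only $\delta^q\le\delta$, we get
$$|\xi|(B_\rho(x))\le C\rho^4\mu(\overline B_{8\rho}(x)).$$
The set of points where this holds for all $\rho<1/j$ is $|\xi|$-null, as one sees by covering it with balls of equal radius and bounded overlap. So $\xi$ is concentrated on $\Sigma$.

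A compact set $F$ of finite $(m-4)$-dimensional measure has zero $W^{2,2}$-capacity. Hence there are $\phi_j\in C_c^\infty$ with $0\le\phi_j\le1$, $\phi_j=1$ on $F$, supports shrinking to $F$, and $\|\phi_j\|_{H^2}\to0$; see \cite[Theorem 5.1.9 and Corollary 3.3.4]{AH}. Then also $\|\nabla\phi_j\|_{L^4}\to0$. Testing \eqref{xi} with $\phi_j$ gives $\xi(F)=0$. By inner regularity, $\xi=0$.
\end{proof}

\section{Proof of Theorem \ref{thmA} and Corollary \ref{corB}}\label{s4}

We use minimizing movements, together with De Giorgi's variational interpolation; see \cite{AGS}. Fix $u_0\in\cH$ and a step $0<\tau\le1$, and put $t_j=j\tau$. Given $u_j$ and $0<s\le\tau$, choose a minimizer $u_{j,s}$ for
$$\phi_j(s)=\min_{u\in\cH}\Big\{E(u)+\frac1{2s}\|u-u_j\|^2\Big\}.$$
Set $g_{j,s}=(u_{j,s}-u_j)/s$, $u_{j+1}=u_{j,\tau}$ and $g_{j+1}=g_{j,\tau}$. Let $\hat u^\tau$ be the piecewise affine interpolation in time of the $u_j$. Outer and inner variations show that $(u_{j,s},-g_{j,s})$ is admissible. Comparison with $u_j$ gives
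\begin{equation}\label{step}
E(u_{j,s})\le\phi_j(s)\le E(u_j),\qquad\|u_{j,s}-u_j\|^2\le2\tau E(u_0).
\end{equation}
Using $u_{j,s}$ as a competitor for $s'>s$ shows that $\phi_j$ is nonincreasing. It also gives the first of the following inequalities, and the second follows from monotonicity:
\begin{equation}\label{DG}
\phi_j'(s)\le-\tfrac12\|g_{j,s}\|^2\ \text{ a.e.},\qquad E(u_{j+1})-E(u_j)\le-\frac\tau2\|g_{j+1}\|^2+\int_0^\tau\phi_j'(s)\,ds.
\end{equation}

\begin{lemma}[Relative energy]\label{rel}
Let $v$ be a classical solution on $[t_a,t_b]$. Then
$$\max_{a\le j\le b}\|u_j-v(t_j)\|_{H^2}^2+\tau\sum_{j=a+1}^b\|g_j-\partial_tv(t_j)\|^2\le C\big(\|u_a-v(t_a)\|_{H^2}^2+\sqrt\tau\big),$$
where $C$ depends only on $m$, $N$ and upper bounds for $t_b-t_a$, $E(u_0)$ and $\sup_t[v(t)]$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda[v]=v_t+\Delta^2v$, which is normal to $N$ at $v$. By \eqref{alg} and the equation, $\|v_t\|$, $\|v_{tt}\|$, $\|v_t\|_{C^2}$, $\|\Lambda\|_{L^\infty}$ and $\|\Lambda_t\|_{L^\infty}$ are bounded. For $u\in\cH$ and $w=u-v(t)$ we have $|w-P(v)w|\le C|w|^2$. So for a large constant $L$,
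$$R(u,t):=E(u)-E(v)+\ip{v_t}w+L\|w\|^2=\tfrac12\|\Delta w\|^2+\ip\Lambda w+L\|w\|^2$$
is comparable to $\|w\|_{H^2}^2$.

We first claim that if $(u,-g)$ satisfies \eqref{EL}, then
\begin{equation}\label{slope}
\tfrac12\|g\|^2\ge\tfrac12\|v_t\|^2+\ip{v_{tt}}w-C\|w\|_{H^2}^2.
\end{equation}
Let $\psi=(P(v)-P(u))v_t$, so that $P(u)v_t=v_t-\psi$. By \eqref{comp}, $\|\psi\|_{H^2}\le C\|w\|_{H^2}$. Test the equations for $u$ and $v$ with $v_t-\psi$ and subtract. Since $\Lambda\cdot v_t=0$ and $\Delta^2v_t=\Lambda_t-v_{tt}$,
$$\ip{g-v_t}{v_t}=\ip{v_{tt}}w+\ip{g-v_t}\psi+\ip{\Delta w}{\Delta\psi}+\ip\Lambda\psi-\ip{\Lambda_t}w.$$
Put $w^T=P(v)w$. Taylor's formula and the time derivative of $P(v)\Lambda=0$ give, respectively,
$$\Lambda\cdot\psi=-\Lambda\cdot DP(v)[w^T]v_t+O(|w|^2),\qquad\Lambda_t\cdot w=-\Lambda\cdot DP(v)[v_t]w^T+O(|w|^2).$$
The leading terms agree, by the symmetry of the second fundamental form. Now \eqref{slope} follows from
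$$\tfrac12\|g\|^2=\tfrac12\|v_t\|^2+\ip{g-v_t}{v_t}+\tfrac12\|g-v_t\|^2$$
and Young's inequality.

Let $R_j=R(u_j,t_j)$ and $t=t_j+s\in(t_j,t_{j+1}]$. By \eqref{step} and the first expression for $R$,
$$R(u_{j,s},t)\le C(R_j+\sqrt\tau),\qquad\|u_{j,s}-\hat u^\tau(t)\|\le C\sqrt\tau.$$
Apply \eqref{slope} to $u_{j,s}$ and insert the result in \eqref{DG}. With $\hat w=\hat u^\tau-v$,
$$E(u_{j+1})-E(u_j)\le\int_{t_j}^{t_{j+1}}\Big(-\tfrac12\|g_{j+1}\|^2-\tfrac12\|v_t\|^2-\ip{v_{tt}}{\hat w}+C(R_j+\sqrt\tau)\Big)dt.$$
On the other hand, $\frac d{dt}E(v)=-\|v_t\|^2$, so that
$$\frac d{dt}\Big(-E(v)+\ip{v_t}{\hat w}+L\|\hat w\|^2\Big)=\ip{v_t}{g_{j+1}}+\ip{v_{tt}}{\hat w}+2L\ip{\hat w}{g_{j+1}-v_t}.$$
Integrate this and add it to the previous inequality. Since $\|\hat w\|^2\le C(R_j+\sqrt\tau)$,
$$R_{j+1}-R_j+\frac14\int_{t_j}^{t_{j+1}}\|g_{j+1}-v_t\|^2\,dt\le C\tau(R_j+\sqrt\tau).$$
The discrete Gronwall inequality and the bound $\|v_t(t)-v_t(t_{j+1})\|\le C\tau$ finish the proof.
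\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\textbf{Step 1: The limit.}
On $(t_j,t_{j+1}]$ put $\bar u^\tau=u_{j+1}$ and $\bar g^\tau=g_{j+1}=\partial_t\hat u^\tau$. By \eqref{DG}, $E(\bar u^\tau)\le E(u_0)$ and $\int_0^\infty\|\bar g^\tau\|^2\le2E(u_0)$. Along a sequence $\tau\to0$, which we fix, $\hat u^\tau$ converges in $C_{\rm loc}([0,\infty),L^2_{\rm loc})$ to an $N$-valued map $u$ with $u(0)=u_0$. Moreover $\bar g^\tau\rightharpoonup\partial_tu$ in $L^2$, and $\bar u^\tau(t)-p\rightharpoonup u(t)-p$ in $H^2$ for every $t$.

For a test function $\varphi(x,t)$, set
$$a_\tau(t)=\ip{\bar g^\tau}{P(\bar u^\tau)\varphi},\qquad a(t)=-\ip{\Delta u}{\Delta(P(u)\varphi)}.$$
For each $t$, Proposition \ref{closed} shows that $a_\tau(t)\to a(t)$ along any subsequence on which $\|\bar g^\tau(t)\|$ is bounded. Thus $(a_\tau-a)\mathbf 1_{\{\|\bar g^\tau\|\le L\}}\to0$ pointwise and boundedly, for each $L$. The set $\{t:\|\bar g^\tau\|>L\}$ has measure at most $2E(u_0)L^{-2}$, and $a_\tau-a$ is bounded in $L^2$. Hence $a_\tau\to a$ in $L^1$. Since $\partial_tu$ is tangent to $N$, we also have $\int a_\tau\,dt\to\int\ip{\partial_tu}\varphi\,dt$. So $u$ is a weak solution.

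For almost every $t$, write $t=t_j+s$ for each $\tau$. By Proposition \ref{closed} and \eqref{step}, every weak limit $g$ of $g_{j,s}$ satisfies $P(u(t))g=\partial_tu(t)$. Therefore $\liminf(-\phi_j'(s))\ge\frac12\|\partial_tu(t)\|^2$. Summing \eqref{DG} over $j$ and applying Fatou's lemma proves (i). Assertion (iii) follows from Lemma \ref{rel} with $a=0$.

\smallskip\noindent\textbf{Step 2: Iteration.}
Assume that $E(u_0)\le\varepsilon_0\le1$. Put $A=4^{1/\gamma}\ge32$ and $\delta_k=\delta_0A^{-k}$. We choose $\delta_0$ first and $\varepsilon_0$ afterwards, both depending only on $m$ and $N$.

We claim that for each $k$ and all sufficiently small $\tau$, depending on $k$, there are a grid time $s_k\le\frac12(1-2^{-k})$ and a classical solution $v_k$ on $[s_k,\infty)$ with
\begin{equation}\label{ind}
[v_k(s_k)]\le\sigma(1-2^{-k-1}),\qquad\|\hat u^\tau(s_k)-v_k(s_k)\|_{H^2}^2\le\delta_k.
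\end{equation}

For $k=0$, let $s_0=0$ and $y=\Theta*u_0$. Since $u_0-y=\Delta G*\Delta u_0$, we have $[y]+\|u_0-y\|_{H^2}\le C\varepsilon_0^{1/2}$. By \eqref{comp} and \eqref{alg}, the solution with initial value $\Pi(y)$ given by Lemma \ref{small} satisfies \eqref{ind} if $\varepsilon_0$ is small.

Assume \eqref{ind} for some $k$, and let $\sqrt\tau\le\delta_k$ and $\tau\le2^{-k-3}$. Since $[v_k]\le\sigma$, the constant in Lemma \ref{rel} is independent of $k$ on time intervals of length at most $3$. So there is a grid time $s_{k+1}=t_j\in(s_k,s_k+2^{-k-2}]$ with
$$\|u_j-v_k(t_j)\|_{H^2}^2+\|g_j-\partial_tv_k(t_j)\|^2\le\delta:=C2^k\delta_k.$$
Apply Proposition \ref{improve} to $(u_j,-g_j)$ and $v_k(t_j)$. If $\delta_0$ is small, the resulting map $v'$ satisfies
\begin{gather*}
[v'-v_k(t_j)]\le(C\delta_0)^{1/4}2^{-k}\le\sigma2^{-k-2},\\
\|u_j-v'\|_{H^2}^2\le C4^k\delta_k^{1+\gamma}=C\delta_0^\gamma\delta_k\le\delta_{k+1}.
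\end{gather*}
Let $v_{k+1}$ be the solution with value $v'$ at time $s_{k+1}$. As $[v_k]$ is nonincreasing, this proves the claim.

\smallskip\noindent\textbf{Step 3: Regularity.}
For each $k$ choose $\tau=\tau_k$ from our sequence so that \eqref{ind} holds, $\sqrt{\tau_k}\le\delta_k$ and $\tau_k\le\frac14$. By Lemma \ref{rel},
$$\|\hat u^{\tau_k}(t)-v_k(t)\|_{H^2}^2\le C\delta_k\qquad\text{at all grid times }t\in[\tfrac12,3].$$
In particular $E(v_k(3/4))\le C(E(u_0)+\delta_k)$, and $v_k(t)\to u(t)$ in $L^2_{\rm loc}$ for $\frac12\le t\le2$. Lemma \ref{small} now gives
\begin{equation}\label{unit}
\|\nabla^j(u(t)-p)\|_{L^\infty}\le C_jE(u_0)^{1/2}\qquad\text{for }1\le t\le2.
\end{equation}

Let $u_0$ be arbitrary. The map $u(\lambda x,\lambda^4t)$ is the limit of the same scheme, with steps $\tau/\lambda^4$ and initial energy $\lambda^{4-m}E(u_0)$. So \eqref{unit} applies to it whenever $\lambda^4\ge(E(u_0)/\varepsilon_0)^{4/(m-4)}$. This proves \eqref{decay} with $C_*=\varepsilon_0^{-4/(m-4)}$. Smoothness in time follows from the equation.
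\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
By \eqref{decay}, $\|u(T_*)-p\|_{L^\infty}\le C_0\varepsilon_0^{1/2}$. We may take $\varepsilon_0$ so small that this forces the image of $u(T_*)$ into a contractible neighbourhood of $p$ in $N$. A classical solution on $[0,T_*]$ would coincide with $u$, and would be a homotopy from $u_0$ to $u(T_*)$ fixing the point at infinity. Then $u_0$ would be null-homotopic.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{s5}

It suffices to treat $m=4$, since we may extend the solutions constantly in the other variables. Let $N=\Sp^4$, $p=e_5$ and
$$Q(x)=\frac{(2x,|x|^2-1)}{1+|x|^2},\qquad Q_\lambda(x)=Q(x/\lambda),\qquad r=(\lambda^2+|x|^2)^{1/2}.$$
Then $|\nabla^j(Q_\lambda-p)|\le C_j\lambda r^{-1-j}$. Under $Q$, the operator $\Delta^2$ corresponds, up to a positive factor, to the Paneitz operator $\mathcal P=\Delta_{\Sp^4}(\Delta_{\Sp^4}-2)$. Its eigenvalue on spherical harmonics of degree $l$ is $l(l+1)(l+2)(l+3)$. In particular $Q_\lambda$ is biharmonic. Its Jacobi operator on sections of $Q_\lambda^*T\Sp^4$ is
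$$J_\lambda\varphi=P(Q_\lambda)\Delta^2\varphi-(Q_\lambda\cdot\Delta^2Q_\lambda)\varphi.$$
Let $X$ and $Y$ be the spaces of sections, on $\R^4$ or on a ball, with norms
$$\|\varphi\|_X=\sum_{j\le4}\|r^{j-3}\nabla^j\varphi\|_{L^8},\qquad\|f\|_Y=\|rf\|_{L^8}.$$
The Sobolev inequality on balls of radius comparable to $r$ gives
\begin{equation}\label{sob}
|\nabla^j\varphi|\le Cr^{5/2-j}\|\varphi\|_X\qquad(j\le3).
\end{equation}

\begin{lemma}\label{jac}
On $\R^4$, $J_\lambda\colon X\to Y$ has a right inverse whose norm is independent of $\lambda$.
\end{lemma}

\begin{proof}
By scaling, assume $\lambda=1$. In the coordinate $s=\log|x|$ near infinity, $X$ is the space $e^{5s/2}W^{4,8}$ on a cylinder. In the frame $P(Q)e_1,\dots,P(Q)e_4$, the operator $r^4J_1$ is asymptotic to the translation invariant operator $|x|^4\Delta^2$, whose indicial roots are integers. An elliptic operator of this kind is Fredholm between weighted Sobolev spaces whenever the weight is not the real part of an indicial root \cite{LM}. So it suffices to show that the cokernel is trivial.

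An element of the cokernel is a section $\xi$ with $J_1\xi=0$ and $r^{-1}\xi\in L^{8/7}$. Elliptic estimates on annuli give $|\nabla^j\xi|\le C_jr^{-5/2-j}$. Viewed on $\Sp^4$, $\xi$ is therefore a tangent field of class $C^2\cap W^{4,2}$. Its $2$-jet vanishes at $p$, and $(\mathcal P-24)\xi$ is normal to $\Sp^4$.

For $a\in\R^5$, the field $\xi_a(y)=a-(a\cdot y)y$ has mean $\frac45a$, and $(\mathcal P-24)\xi_a=-96(a\cdot y)y$ is also normal. Choose $a$ so that $\xi-\xi_a$ has mean zero. Then
$$\int_{\Sp^4}(\xi-\xi_a)\cdot(\mathcal P-24)(\xi-\xi_a)=0,$$
so the components of $\xi-\xi_a$ are spherical harmonics of degree one. Thus $\xi=\xi_a+Ay$, and $A$ is antisymmetric because $\xi$ is tangent. The function $\divv\xi=-4a\cdot y$ and its gradient vanish at $p$, so $a=0$. Finally the $1$-jet of $Ay$ vanishes at $p$, so $A=0$.
\end{proof}

\begin{proposition}[Travelling bubbles]\label{wave}
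Fix $V>0$ and $R>1$. For all small $\lambda$ there is a smooth map $U_\lambda\colon B_R\to\Sp^4$ with
\begin{equation}\label{tw}
P(U_\lambda)\Delta^2U_\lambda=V\partial_1U_\lambda.
\end{equation}
As $\lambda\to0$, we have $\|U_\lambda-Q_\lambda\|_{C^2(B_R)}\to0$ and $\|U_\lambda-p\|_{W^{4,8}(B_R\setminus B_1)}\to0$.
\end{proposition}

\begin{proof}
Constants may depend on $V$ and $R$, but not on $\lambda$. For a section $\varphi$ on $B_R$ put $U=(Q_\lambda+\varphi)/|Q_\lambda+\varphi|$. Since $U\cdot Q_\lambda>0$, equation \eqref{tw} for $U$ is equivalent to
$$\mathcal F(\varphi):=P(Q_\lambda)\big(P(U)\Delta^2U-V\partial_1U\big)=0.$$
As $\|r^{-1}\|_{L^8}\le C\lambda^{-1/2}$, we have $\|\mathcal F(0)\|_Y\le C\lambda^{1/2}$. The linearization of $\mathcal F$ at $0$ is $L=J_\lambda-VP(Q_\lambda)\partial_1$.

The quantity $r^4\mathcal F(\varphi)$ is a smooth function of the bounded quantities $Vr^3$ and $r^j\nabla^jQ_\lambda$, and of $r^j\nabla^j\varphi$, $j\le4$. It is affine in $r^4\nabla^4\varphi$. By \eqref{sob}, the remainder $\mathcal N=\mathcal F-\mathcal F(0)-L$ satisfies, near $0$,
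$$\|\mathcal N(\varphi)-\mathcal N(\varphi')\|_Y\le C(\|\varphi\|_X+\|\varphi'\|_X)\|\varphi-\varphi'\|_X.$$

We show that $L$ has a uniformly bounded right inverse. Let $f\in Y$ with $\|f\|_Y\le1$. Extend $f$ by zero, and use Lemma \ref{jac} to solve $J_\lambda\varphi_1=f$. By \eqref{sob}, $\|\varphi_1\|_{C^2(B_R)}\le C$. The operator $T=\Delta^2-V\partial_1$ is coercive on $W^{2,2}_0(B_R)$, because $\partial_1$ is skew. So $T\psi=V\partial_1\varphi_1$ has a solution with $\|\psi\|_{C^4(B_R)}\le C$.

Every polynomial $\pi$ of degree at most two is the $2$-jet at $0$ of a polynomial in $\ker T$, namely
$$\sum_{i\ge0}\big(-\partial_2^{-4}(T-\partial_2^4)\big)^i\pi.$$
Here $\partial_2^{-1}$ is integration from $x_2=0$. The sum is finite since $T-\partial_2^4$ lowers the degree in $(x_1,x_3,x_4)$. After subtracting such a polynomial from $\psi$, we have $|\nabla^j\psi|\le Cr^{3-j}$ for $j\le4$. Therefore $\varphi_2=P(Q_\lambda)\psi$ is bounded in $X$, and
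$$L(\varphi_1+\varphi_2)-f=L\varphi_2-P(Q_\lambda)T\psi.$$
Every term on the right contains a derivative of $Q_\lambda$, and is bounded by $C\lambda r^{-2}$. Its $Y$-norm is thus at most $C\lambda^{1/2}$. The construction is linear in $f$, so for small $\lambda$ a Neumann series gives the right inverse.

The contraction principle now yields a zero of $\mathcal F$ with $\|\varphi\|_X\le C\lambda^{1/2}$. The corresponding $U_\lambda$ is smooth by elliptic regularity, and the convergence follows from \eqref{sob}.
\end{proof}

Near $p$ write $u=(z,\sqrt{1-z\cdot z})$ with $z\in\R^4$. Then \eqref{flow} is equivalent to
\begin{equation}\label{zeq}
\partial_tz+\Delta^2z=\cQ[z],
\end{equation}
where $\cQ[z]$ is a convergent power series in $(z,\nabla z,\nabla^2z,\nabla^3z)$ without constant or linear terms. We need a radius of analyticity which does not depend on the speed $V$. It is obtained by the complex deformation method of Aguilar and Combes \cite{AC}.

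\begin{lemma}\label{anal}
There is an absolute constant $R_0>1000$ with the following property. Let $V>0$, and let $z$ be a smooth solution of $\Delta^2z-V\partial_1z=\cQ[z]$ in $B_{R_0}$ whose $W^{4,8}$-norm is sufficiently small, depending on $V$. Then $z|_{B_{500}}$ extends holomorphically to $\{\xi\in\mathbb C^4:|\xi|<500\}$, where it is bounded by $C(V)\|z\|_{W^{4,8}(B_{R_0})}$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(B_{R_0})$ with $\chi(0)=1$ and $|\nabla\chi|\le2/R_0$. For real $\xi$ with $|\xi|\le500$, the map $\Phi_\xi(x)=x+\chi(x)\xi$ is a diffeomorphism of $B_{R_0}$. Composition with $\Phi_\xi$ turns $\partial_i$ into
$$\partial_i^\xi=\partial_i-\frac{\partial_i\chi}{1+\xi\cdot\nabla\chi}\,\xi\cdot\nabla.$$
For complex $\xi$ with $|\xi|\le500$, let $T_\xi$ and $\cQ_\xi$ be obtained from $T=\Delta^2-V\partial_1$ and $\cQ$ by this substitution. They depend holomorphically on $\xi$. If $R_0$ is a large absolute constant, all the $T_\xi$ are uniformly strongly elliptic.

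By G\aa rding's inequality, $K_\xi=(T_\xi+\mu)^{-1}$ exists on $L^2(B_{R_0})$, with clamped boundary conditions, for a large $\mu$ independent of $\xi$. It maps $L^2$ into $W^{4,2}\subset L^\infty$, so it is a holomorphic family of Hilbert-Schmidt operators. For real $\xi$ it is similar to $K_0$. Hence the holomorphic function $\det_2(I-\mu K_\xi)$ is constant. It is nonzero, because $T$ is invertible. Consequently $T_\xi\colon W^{4,8}\cap W^{2,8}_0\to L^8$ is invertible for all these $\xi$, with uniformly bounded inverse.

Since $W^{4,8}\subset C^3$, the contraction principle gives a unique small $\zeta_\xi\in W^{4,8}\cap W^{2,8}_0$ with
$$T_\xi(z+\zeta_\xi)=\cQ_\xi[z+\zeta_\xi].$$
It is holomorphic in $\xi$ and satisfies $\|\zeta_\xi\|_{W^{4,8}}\le C(V)\|z\|_{W^{4,8}}$. For real $\xi$, uniqueness gives $z+\zeta_\xi=z\circ\Phi_\xi$. So $\xi\mapsto(z+\zeta_\xi)(0)$ is the required extension.
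\end{proof}

\begin{proposition}[Passage of one bubble]\label{pass}
There is an absolute constant $C$ such that, for every $\varepsilon>0$, there is a smooth solution $u\colon B_2\times\R\to\Sp^4$ of \eqref{flow} with
$$u\equiv p\ \text{ for }|t|\ge\varepsilon,\qquad|u(0,0)+p|<1,\qquad\sup_t\int_{B_2}h_u\le C,\qquad\iint|\partial_tu|^2\le\varepsilon.$$
\end{proposition}

\begin{proof}
Fix $V=(R_0+4)/\varepsilon$ and $R=2R_0+5$, and let $\lambda\to0$. By \eqref{tw}, $u^0(x,t)=U_\lambda(x-Vte_1)$ solves \eqref{flow} for $x\in B_2$ and $|Vt|\le R_0+4$. Proposition \ref{wave} shows that $u^0(0,0)\to-p$ and that $\int_{B_2}h_{u^0}\le\int_{\R^4}h_Q+o(1)$. It also gives
$$\iint|\partial_tu^0|^2\le2\varepsilon V^2\int_{B_R}|\nabla U_\lambda|^2\to0.$$
It remains to join $u^0$ to the constant $p$ during the interval $I=\{t:R_0+1\le Vt\le R_0+4\}$ by a solution which tends to $p$ smoothly as $\lambda\to0$. The interval $-I$ is treated in the same way.

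\smallskip\noindent\textbf{Step 1: A Banach algebra.}
Let $\mathcal X$ consist of the series $z=\sum_\alpha z_\alpha(t)x^\alpha/\alpha!$ with $z_\alpha\in C^\infty(I)$ and
$$\|z\|_{\mathcal X}=\sum_{\alpha,j}\frac{10^{\alpha_1}\,100^{|\alpha|-\alpha_1+4j}}{(|\alpha|+4j)!}\,\sup_I|z_\alpha^{(j)}|<\infty.$$
For vector valued series we add the norms of the components. The inequality $\binom\alpha\beta\binom ji\le\binom{|\alpha|+4j}{|\beta|+4i}$ shows that $\mathcal X$ is a Banach algebra. Since $|x^\alpha|/\alpha!\le8^{|\alpha|}/|\alpha|!$ on $\overline B_2$, it embeds continuously into $C^\infty(\overline B_2\times I)$.

Let $S=\partial_1^{-4}$ be fourfold integration from $x_1=0$. A shift of indices shows that, for $|\beta|+4i\le4$,
$$\|\partial_t^i\partial_x^\beta S\|_{\mathcal X\to\mathcal X}\le10^{4-\beta_1}100^{-(|\beta|-\beta_1+4i)}.$$
The operator $\partial_t+\Delta^2-\partial_1^4$ is a sum of sixteen monomials with $|\beta|+4i=4$ and $\beta_1\le2$. Hence $W=(\partial_t+\Delta^2-\partial_1^4)S$ has norm at most $16/100$.

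\smallskip\noindent\textbf{Step 2: Switching off.}
Let $z^0$ denote the first four components of $u^0$. For $t\in I$ we have $B_{R_0}(-Vte_1)\subset B_R\setminus B_1$, so Lemma \ref{anal} applies on this ball. Cauchy's estimate on the polydisc of radius $200$ gives, uniformly in $\alpha$, $j$ and $t\in I$,
$$|\partial_t^j\partial_x^\alpha z^0(0,t)|\le o(1)\,V^j(|\alpha|+j)!\,200^{-|\alpha|-j}.$$
Since $(|\alpha|+j)!/(|\alpha|+4j)!\le1/(3j)!$, it follows that $\partial_x^\beta z^0\to0$ in $\mathcal X$ for $|\beta|\le4$. The same holds for $\partial_tz^0=-V\partial_1z^0$.

Choose a cutoff $\chi(t)$ which equals $1$ for $Vt\le R_0+2$ and $0$ for $Vt\ge R_0+3$, and which satisfies $|\chi^{(j)}|\le C(V)^{j+1}(j!)^2$. Then $\chi,\chi'\in\mathcal X$. The function $z=\chi z^0+Sy$ solves \eqref{zeq} if
$$y=-Wy+\cQ[\chi z^0+Sy]-(\partial_t+\Delta^2)(\chi z^0).$$
For small $\lambda$ the right side is a contraction of a small ball in $\mathcal X$, and its fixed point $y$ tends to $0$ with $\lambda$. All operations in this equation are local in $t$. On a subinterval where $\chi\equiv1$ or $\chi\equiv0$, the right side vanishes at $y=0$. So all Picard iterates starting from $0$ vanish there. Thus $z=z^0$ for $Vt\le R_0+2$ and $z=0$ for $Vt\ge R_0+3$, as required.
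\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Choose a sequence $(y_j,s_j)\in B_1\times K$ which has every point of $B_1\times K$ as a subsequential limit. Since $K$ is closed and nowhere dense, we can choose inductively pairwise disjoint intervals
$$I_j=[t_j-2\varepsilon_j,t_j+2\varepsilon_j]\subset(s_j-1/j,s_j)\setminus K,\qquad\varepsilon_j\le c\,2^{-j}\varepsilon,$$
where $c>0$ is a small constant. Let $u^{(j)}$ be the solution in Proposition \ref{pass} with parameter $\varepsilon_j$. Define
$$u(x,t)=u^{(j)}(x-y_j,t-t_j)\quad\text{for }t\in I_j,\qquad u(x,t)=p\quad\text{for }t\notin\textstyle\bigcup_jI_j.$$
Define $u_k$ in the same way, using only $I_1,\dots,I_k$.

Each $u_k$ is a smooth solution on $B_1\times\R$. The bounds in Proposition \ref{pass} give (i), if $c$ is small, and also (ii). The maps $u$ and $u_k$ agree outside a set of times whose measure tends to zero, and their energies are uniformly bounded. So $u$ is a weak solution.

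The intervals $I_j$ accumulate only on $K$, so $u$ is smooth outside $B_1\times K$. Every neighbourhood of a point of $B_1\times K$ contains $\{y_j\}\times I_j$ for some $j$. It therefore contains a nonempty open set on which $u=p$, and another on which $|u+p|<1$. This proves (iii).
\end{proof}

\end{document}
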